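\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hth}{\hat\theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the optimal-order uniform and nonuniform\\
Berry--Esseen bounds for maximum likelihood estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinelis obtained uniform and nonuniform bounds of order $1/\sqrt n$ on the error
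of the normal approximation for the maximum likelihood estimator (MLE) of a real
parameter. His proof rests on Berry--Esseen bounds for the multivariate delta
method. We prove the same theorem, under the same hypotheses, from Nagaev's
classical inequality for sums of i.i.d.\ real random variables. The score lies
below a convex parabola whose values are such sums, and a convex function that is
nonnegative somewhere on an interval is nonnegative at an endpoint. This gives the
normal approximation and also settles the large deviations of the MLE when the
log-likelihood is concave. Without concavity, the large deviations are bounded by
applying the product rule to the square root of the likelihood ratio.

\medskip\noindent
\emph{AMS subject classifications:} 62F10, 62F12, 60F05, 60E15.

\noindent
\emph{Keywords:} maximum likelihood estimators, Berry--Esseen bounds, nonuniform
bounds, Hellinger affinity.
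\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

In 1968 Kiefer \cite{kiefer} asked for a counterpart of the Berry--Esseen
inequality for the maximum likelihood estimator (MLE), calling this ``a
terrifically difficult problem''; the passage is reproduced in \cite{pinelis}.

A bound of order $\sqrt{(\ln n)/n}$ in the Kolmogorov distance was soon found by
Michel and Pfanzagl \cite{michel-pfanzagl}, and Pfanzagl \cite{pfanzagl} reached
the optimal order $1/\sqrt n$. Uniform bounds for $M$-estimators were later
obtained by convexity arguments \cite{bbg}, for Markov chains \cite{hlp}, and for
multidimensional parameters \cite{shao-zhang}.

Pinelis \cite{pinelis} proved, along with a uniform bound, a nonuniform one of the
form $\CC/(z^3\sqrt n)$ for $0<z\le\omega\sqrt n$. He solves a quadratic equation
for the MLE, removes several exceptional events, and encloses the relevant root
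between two nonlinear functions of a three-dimensional sample mean. To these
functions he applies the delta-method theorem of Pinelis and Molzon
\cite{pinelis-molzon}, which carries most of the analytic work. The recent
extension to $M$-estimators in \cite{pitcan} follows the same route, and we know
of no other proof of the nonuniform bound.

Here we give a short proof of the main theorem of \cite{pinelis} that needs no
result on nonlinear statistics. The starting idea is an old one: to locate an
estimator relative to a nonrandom point, look at the sign of the estimating
function at that point. For monotone estimating functions this is used by Huber
\cite{huber}. Pfanzagl's method, as presented in \cite[Section~2]{hlp}, does it
with quadratic bounds on the score, and it is the closest precursor of our
argument. What we add is a way to dispense with its preliminary localization and
its exceptional events. We keep the random Taylor remainder inside the summands,
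so that the score has a convex majorant $Q$ whose values are sums of i.i.d.\
random variables (r.v.'s). A single estimate of $\P(Q(t)\ge0)$ then yields the
main term, the local error, and the large-deviation bound in the log-concave case.

For large deviations in the general case we bound the supremum of a power of the
likelihood ratio by the integral of its derivative. This device belongs to the
Hellinger-distance approach of \cite{ibr-has,borovkov} and is also used in
\cite{pinelis}, with the power $3/4$. We take the power $1/2$, for which
independence gives the required expectations directly.

Section~\ref{setting} lists the hypotheses. The majorant is introduced in
Section~\ref{parabola}. Nagaev's inequality is recalled in Section~\ref{nagaev}
and applied in Section~\ref{appl}. The remaining large-deviation probability is
bounded in Section~\ref{remainder}. The theorem is stated and deduced in
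Section~\ref{concl}, where the proof is also compared with the earlier ones.

\section{General setting}\label{setting}

The setting is that of \cite{pinelis}. Let $(p_\theta)_{\theta\in\Theta}$, with
$\Theta\subseteq\R$, be probability densities with respect to a measure $\mu$ on a
measurable space $\mathcal X$. Under $\P$, let $X,X_1,X_2,\dots$ be i.i.d.\ with
density $p_{\theta_0}$, where $[\theta_0-\delta,\theta_0+\delta]$ lies in the
interior of $\Theta$ for some $\delta>0$. Put
\[
\ell_x(\theta):=\ln p_\theta(x),\qquad
L(\theta):=\prod_{i=1}^n p_\theta(X_i),\qquad
\ell_\X(\theta):=\sum_{i=1}^n\ell_{X_i}(\theta).
\]
An MLE $\hth$ is any point of the closure of $\Theta$ in $[-\infty,\infty]$ such
that $\limsup_{\theta\to\hth}L(\theta)=\sup_\Theta L$. It need not be measurable.
Until Section~\ref{concl}, probabilities of sets defined through $\hth$ are outer
probabilities.

Primes denote derivatives in $\theta$, and we set $\ell'_x(\theta):=0$ where
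$p_\theta(x)=0$. The Fisher information and the Hellinger affinity are
\[
I(\theta):=\int\ell'_x(\theta)^2\,p_\theta(x)\,\mu(\mathrm dx),\qquad
J(\theta):=\int\sqrt{p_\theta\,p_{\theta_0}}\dd\mu\in[0,1].
\]
The following local conditions are in force throughout.
\begin{enumerate}
\item[(I)] The set $\{x\colon p_\theta(x)>0\}$ does not vary with
$\theta\in[\theta_0-\delta,\theta_0+\delta]$. For $x$ in this set, $p_\theta(x)$
has three derivatives in $\theta$ at every point of that interval.
\item[(II)] $\E\ell'_X(\theta_0)=0$ and
$\E\ell'_X(\theta_0)^2=-\E\ell''_X(\theta_0)=I(\theta_0)\in(0,\infty)$.
\item[(III)] $\E|\ell'_X(\theta_0)|^3<\infty$ and
$\E|\ell''_X(\theta_0)|^3<\infty$.
\item[(IV)] $\E\sup_{|\theta-\theta_0|\le\delta}|\ell'''_X(\theta)|^3<\infty$.
\end{enumerate}
Globally, we shall assume either that every $\ell_x$ is concave on $\Theta$ or
that the next three conditions hold.
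\begin{enumerate}
\item[(B)] $\Theta$ is an interval on which the Fisher information is well defined
(so that $p_\theta(x)$ is differentiable in $\theta$, one-sidedly at endpoints),
and $I(\theta)\le c_1+c_2|\theta-\theta_0|^\alpha$ on $\Theta$ for some
$c_1,c_2,\alpha>0$.
\item[(D$_0$)] For every bounded neighborhood $U$ of $\theta_0$ there is $c_U>0$
such that $1-J(\theta)\ge c_U(\theta-\theta_0)^2$ on $U\cap\Theta$.
\item[(D$_1$)] For some $c_3,\gamma>0$ one has
$J(\theta)\le c_3|\theta-\theta_0|^{-\gamma}$ for all $\theta\in\Theta$ outside a
bounded neighborhood of $\theta_0$.
\end{enumerate}
In \cite{pinelis}, condition (D$_0$) is written in terms of the squared Hellinger
distance $2(1-J)$.

All these conditions are preserved by invertible affine changes of the parameter.
Passing to the parameter $\sqrt{I(\theta_0)}\,(\theta-\theta_0)$, we may and do
assume in the proofs that
\[
\theta_0=0\quad\text{and}\quad I(0)=1.
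\]
We also discard the null event on which some $p_0(X_i)$ vanishes or the supremum
in (IV) is infinite for some $X_i$. The symbol $\CC$ denotes finite positive
constants, not necessarily equal, that depend only on the model and $\theta_0$.
The standard normal distribution function is $\Phi$.

\section{Majorizing the score by a convex parabola}\label{parabola}

Let $R_i:=\sup_{|\theta|\le\delta}|\ell'''_{X_i}(\theta)|$ and
\[
Y_i(t):=\ell'_{X_i}(0)+t\,\ell''_{X_i}(0)+\tfrac12\,t^2R_i,\qquad
Q(t):=\sum_{i=1}^nY_i(t).
\]
For each $t$ the r.v.'s $Y_i(t)$ are i.i.d. The function $Q$ is convex, and
Taylor's formula gives
\begin{equation}\label{eq:major}
\ell'_\X(t)\le Q(t)\quad\text{for }|t|\le\delta.
\end{equation}
Let $|t|\le h\le\delta$. If $t\le\hth\le h$, then $\hth$ is an interior point of
$\Theta$ at which $L$ is positive, differentiable and maximal. Hence
\[
0=\ell'_\X(\hth)\le Q(\hth)\le\max\{Q(t),Q(h)\}.
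\]
Consequently,
\begin{equation}\label{eq:key}
\P(\hth\ge t)\le\P\big(Q(t)\ge0\big)+\P\big(Q(h)\ge0\big)+\P(\hth>h).
\end{equation}
No matching lower bound is needed, since it will follow from the symmetry
$\theta\mapsto-\theta$.

\section{Nagaev's bound for sums of i.i.d.\ random variables}\label{nagaev}

The only limit theorem we use is the classical nonuniform Berry--Esseen
inequality; a textbook proof is in \cite[Chapter~V]{petrov}. Write
\[
\varepsilon_n(z):=\frac1{(1+|z|)^3\sqrt n}.
\]

\begin{theorem}[Nagaev \cite{nagaev}]\label{th:nagaev}
There is an absolute constant $A$ such that, if $\xi_1,\dots,\xi_n$ are i.i.d.\
real r.v.'s with mean $0$, variance $\sigma^2>0$ and $\E|\xi_1|^3<\infty$, then
for all real $w$
\[
\Big|\P\Big(\sum_{i=1}^n\xi_i\le w\sigma\sqrt n\Big)-\Phi(w)\Big|
\le A\,\frac{\E|\xi_1|^3}{\sigma^3}\,\varepsilon_n(w).
\]
\end{theorem}

\section{Making the majorant work: Applying Nagaev's bound}\label{appl}

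\begin{lemma}\label{lem:Q}
There is $h\in(0,\delta]$ such that, for all $n\ge1$ and $|t|\le h$,
\[
\big|\P\big(Q(t)\ge0\big)-\Phi(-z)\big|\le\CC\,\varepsilon_n(z),
\quad\text{where }z:=t\sqrt n.
\]
\end{lemma}

\begin{proof}
By (II)--(IV), for $|t|\le\delta$ we have $\E Y_1(t)=-t+O(t^2)$ and
$\|Y_1(t)-Y_1(0)\|_3=O(|t|)$, where $\|\cdot\|_3$ is the norm in $L^3(\P)$. The
r.v.\ $Y_1(0)$ has variance $1$ and a finite third moment. So $Y_1(t)$ has
standard deviation $\sigma(t)=1+O(|t|)$, and $\|Y_1(t)\|_3$ is bounded. We can
therefore fix $K>0$ and $h\in(0,\delta]$ such that, for $|t|\le h$, one has
$\sigma(t)\ge\frac12$ and the ratio $m(t):=-\E Y_1(t)/\sigma(t)$ satisfies
$|m(t)-t|\le Kt^2\le|t|/2$. For $w:=m(t)\sqrt n$ this reads
\[
|w-z|\le Kz^2/\sqrt n\le|z|/2.
\]
In particular, every point between $w$ and $z$ has absolute value at least
$|z|/2$. With $\xi_i:=\E Y_i(t)-Y_i(t)$, the event $\{Q(t)\ge0\}$ is
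$\{\sum_i\xi_i\le-w\sigma(t)\sqrt n\}$. By Theorem~\ref{th:nagaev} and the mean
value theorem,
\begin{align*}
\big|\P\big(Q(t)\ge0\big)-\Phi(-z)\big|
&\le\CC\,\varepsilon_n(w)+|\Phi(-w)-\Phi(-z)|\\
&\le\CC\,\varepsilon_n(z/2)+\frac{Kz^2}{\sqrt n}\,e^{-z^2/8}
\le\CC\,\varepsilon_n(z).\qedhere
\end{align*}
\end{proof}

Fix this $h$. Both $\Phi(-h\sqrt n)$ and $\varepsilon_n(h\sqrt n)$ are
$O(n^{-2})$, so the lemma at $t=h$ gives
\begin{equation}\label{eq:end}
\P\big(Q(h)\ge0\big)\le\CC/n^2.
\end{equation}
It follows that, for all real $z$,
\begin{equation}\label{eq:upper}
\P(\sqrt n\,\hth\ge z)\le\Phi(-z)+\CC\,\varepsilon_n(z)+\CC/n^2+\P(\hth>h).
\end{equation}
Indeed, for $|z|\le h\sqrt n$ combine \eqref{eq:key}, Lemma~\ref{lem:Q} and
\eqref{eq:end}. For $z>h\sqrt n$ the left side is at most $\P(\hth>h)$. For
$z<-h\sqrt n$ we have $\Phi(-z)\ge1-\Phi(-h\sqrt n)\ge1-\CC/n^2$.

\section{Bounds on the remainder term
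\texorpdfstring{$\P(\hth>h)$}{}}\label{remainder}

We show that either global hypothesis implies
\begin{equation}\label{eq:rem}
\P(\hth>h)\le\CC/n^2.
\end{equation}

\subsection{The remainder in the log-concave case}\label{concave}

Suppose that every $\ell_x$ is concave. If $Q(h)<0$, then $\ell'_\X(h)<0$ by
\eqref{eq:major}. In that case $L\le L(h)$ to the right of $h$, by concavity,
while $L>L(h)$ just to the left of $h$; so $\hth\le h$. Thus
$\{\hth>h\}\subseteq\{Q(h)\ge0\}$, and \eqref{eq:rem} follows from
\eqref{eq:end}.

\subsection{The remainder in the general case}\label{general}

\begin{proposition}\label{prop:rem}
Conditions \emph{(B)}, \emph{(D$_0$)} and \emph{(D$_1$)} imply \eqref{eq:rem}.
\end{proposition}

\begin{proof}
Let $T:=\Theta\cap[h,\infty)$ and, for $u\in\Theta$,
\[
W(u):=\prod_{i=1}^n\sqrt{\frac{p_u(X_i)}{p_0(X_i)}},\qquad
D(u):=\frac12\,W(u)\sum_{i=1}^n|\ell'_{X_i}(u)|.
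\]
The function $W$ is continuous, and wherever it is positive it is differentiable
with $|W'|\le D$. Given $v\in T$ with $W(v)>0$, let $a$ be the last zero of $W$ in
$[h,v]$, or $a:=h$ if there is none. Then $W(a)\le W(h)$, and integration over
$(a,v]$ gives\footnote{If $f$ is differentiable at every point of $[b,v]$ and $f'$
is integrable, then $f(v)-f(b)=\int_b^vf'$ \cite[Theorem~7.21]{rudin}. Apply this
to $W$ and let $b\downarrow a$; if $\int_TD=\infty$, there is nothing to prove.
Also, $p_u(x)$ is measurable in $x$ and continuous in $u$, so $W$ and $D$ are
jointly measurable, as Tonelli's theorem requires.}
\[
W(v)\le W(h)+\int_TD(u)\dd u.
\]
If $\hth>h$, then $\sup_TW\ge W(0)=1$. Markov's inequality and Tonelli's theorem
now yield
\begin{equation}\label{eq:markov}
\P(\hth>h)\le\E W(h)+\int_T\E D(u)\dd u.
\end{equation}
By independence, $\E W(h)=J(h)^n$. By independence and the Cauchy--Schwarz
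inequality,
\begin{equation}\label{eq:ED}
\E D(u)=\frac n2\,J(u)^{n-1}\int|\ell'_x(u)|\sqrt{p_u(x)\,p_0(x)}\;\mu(\mathrm dx)
\le\frac n2\,J(u)^{n-1}\sqrt{I(u)}.
\end{equation}

By (D$_1$), $J\le\frac12$ outside some bounded neighborhood $U$ of $0$, and by
(D$_0$), $J\le1-c_Uh^2$ on $T\cap U$. Hence $\lambda:=\sup_TJ<1$. Fix an integer
$k\ge(2+\alpha/2)/\gamma$. Then (B), (D$_1$) and $J\le1$ give
$J(u)^k\sqrt{I(u)}\le\CC/u^2$ on $T$. So, for $n>k$, \eqref{eq:markov} and
\eqref{eq:ED} imply
\[
\P(\hth>h)\le\lambda^n+\CC\,n\lambda^{n-1-k}\int_h^\infty\frac{\mathrm du}{u^2}
\le\frac{\CC}{n^2}.
\]
The values $n\le k$ are covered by enlarging $\CC$.
\end{proof}

\section{Conclusion}\label{concl}

We can now state and prove the theorem. Inequalities \eqref{eq:ub} and
\eqref{eq:nub} below are the assertions of \cite[Theorem~7.1]{pinelis}.

\begin{theorem}\label{th:main}
Assume \emph{(I)--(IV)}. Assume also that either $\ell_x$ is concave on $\Theta$
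for every $x$, or \emph{(B)}, \emph{(D$_0$)} and \emph{(D$_1$)} hold. Let
\[
\Delta_n(z):=\Big|\P\Big(\sqrt{nI(\theta_0)}\,(\hth-\theta_0)\le z\Big)-\Phi(z)\Big|,
\]
where $\P$ may be read as either outer or inner probability. Then, for all
$n\ge1$ and all real $z$,
\begin{equation}\label{eq:main}
\Delta_n(z)\le\frac{\CC}{(1+|z|)^3\sqrt n}+\frac{\CC}{n^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:ub}
\Delta_n(z)\le\frac{\CC}{\sqrt n}\quad\text{for all real }z,
\end{equation}
and, for every $\omega\in(0,\infty)$,
\begin{equation}\label{eq:nub}
\Delta_n(z)\le\frac{\CC\,(1+\omega^3)}{|z|^3\sqrt n}
\quad\text{for }0<|z|\le\omega\sqrt n.
\end{equation}
\end{theorem}

\begin{proof}
As before, take $\theta_0=0$ and $I(0)=1$. Write $\P^*$ and $\P_*$ for outer and
inner probability, and $r_n(z)$ for the right side of \eqref{eq:main} with $\CC$
large enough. By \eqref{eq:upper} and \eqref{eq:rem},
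\[
\P^*(\sqrt n\,\hth\ge z)\le\Phi(-z)+r_n(z).
\]
Taking complements, we get $\P_*(\sqrt n\,\hth\le z)\ge\Phi(z)-r_n(z)$. The
reflected family $(p_{-\theta})_{\theta\in-\Theta}$ satisfies the same hypotheses
and has $-\hth$ as an MLE. For this family, the last display at the point $-z$
says that $\P^*(\sqrt n\,\hth\le z)\le\Phi(z)+r_n(z)$. This proves
\eqref{eq:main}, and hence \eqref{eq:ub}. For \eqref{eq:nub}, note that
$n^{-2}\le\omega^3/(|z|^3\sqrt n)$ when $0<|z|\le\omega\sqrt n$.
\end{proof}

\begin{remark}\label{rem:compare}
Relative to \cite{pinelis}, the following steps have disappeared: the choice of a
root of the quadratic equation, the four exceptional events, the smoothness check
for the bracketing functions, the delta-method theorem of \cite{pinelis-molzon},
and the separate large-deviation argument for the log-concave case.

Relative to Pfanzagl's method in the form given in \cite[Section~2]{hlp}, there is
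no preliminary bound placing $\hth$ within $O(\sqrt{(\ln n)/n})$ of $\theta_0$ and
no separate treatment of $|z|\ge2\sqrt{\ln n}$. Nor is it necessary to control the
averages of the second and third derivatives on auxiliary events. That account
gives the uniform bound only.

In both comparisons, the exceptional events are replaced by the single event
$\{Q(h)\ge0\}$, which is the endpoint case of the main estimate. Its probability
is $O(n^{-2})$, the order required for the whole range of $z$ in \eqref{eq:nub}.
The bound $O(n^{-3/2})$ given for the exceptional events in Section~3 of the arXiv
version of \cite{pinelis} suffices by itself only for $z=O(n^{1/3})$, although it
too can be improved to $O(n^{-2})$ by Theorem~\ref{th:nagaev}.
\end{remark}

\begin{remark}\label{rem:weaker}
Besides differentiability on the interval $\Theta$, the proof of
Proposition~\ref{prop:rem} uses only two facts. The first is that $J$ is bounded
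away from $1$ outside each neighborhood of $\theta_0$. The second is that, for
some $k$, the function $J^k\sqrt I$ has an integrable majorant on $\Theta$. These
can replace the inequalities in (B), (D$_0$) and (D$_1$). For example, for the
family $\mathrm N(0,\theta^2)$ with $\theta>0$, the log-likelihood is not concave
and $I(\theta)=2/\theta^2$ violates (B). However,
$J(\theta)=\big(2\theta\theta_0/(\theta^2+\theta_0^2)\big)^{1/2}$, so both facts
hold, with $k=1$.
\end{remark}

\end{document}
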